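\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\schub}{\mathfrak{S}}
\newcommand{\smod}{\mathcal{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\title{Kra\'skiewicz--Pragacz filtrations neither split\\ nor extend to other types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract. }
By a theorem of Watanabe, the product of Schubert polynomials lifts to a filtration on the tensor product of Kra\'skiewicz--Pragacz modules. We determine how far this picture extends. For a simple group of rank at least three, the Schubert calculus of $G/B$ has no plactic monoid, no Littlewood--Richardson rule with coherent associativity bijections, and no categorification by standard objects with split filtrations. Among the partial flag varieties of type $A$, these structures exist exactly for the Grassmannians and the point-hyperplane flag varieties. If non-split filtrations are allowed, then a symmetric categorification of $G/B$ in characteristic zero exists, in rank at least three, exactly in type $A$.

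\section{Introduction}
A central problem of Schubert calculus is to understand the structure constants $c_{uv}^w$ of a flag variety as well as we understand Littlewood--Richardson coefficients. The latter are multiplicities in tensor products of $GL_k$-modules. They also count factorizations in the plactic monoid \cite{LS} and components of tensor products of crystals \cite{Kas}, and their associativity is realized by coherent bijections \cite{KTW,HK}.

Watanabe \cite{W2} extended the first of these descriptions to Schubert polynomials. He proved that a tensor product of the modules $\smod_w$ of Kra\'skiewicz and Pragacz \cite{KP} (\textit{KP modules}) is filtered by KP modules, with multiplicities $c_{uv}^w$. This raises two questions. Is there a combinatorial structure behind his theorem, such as a crystal or a monoid of pipe dreams? And is there a similar theorem for the other Lie types? We show that both answers are negative, whatever objects or modules one chooses. The terms in the following statement (Theorems \ref{split} and \ref{types}) are defined in Section \ref{prelim}.

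\begin{thm*}
Let $G$ be a simple group of rank at least three.
\begin{enumerate}
\item $G/B$ has no plactic model, no associative rule and no split categorification. A partial flag variety of type $A$ has one of these if and only if it is a Grassmannian or $\Fl(1,n-1;n)$, and then it has all three.
\item $G/B$ has a symmetric categorification in characteristic zero if and only if $G$ is of type $A$.
\end{enumerate}
\end{thm*}

We do not obtain a positive rule for the $c_{uv}^w$, and the theorem does not exclude one. Two-step flag varieties have a puzzle rule \cite{BKPT}, further cases continue to be solved \cite{KZJ,Yu}, and Hodges and Yin \cite{HY} placed the type $A$ constants in $\#\mathrm{P}$ under a hardness hypothesis. The theorem says that no general rule, and not even the two-step puzzle rule, can be made associative.

Associativity is the tool by which Lenart \cite{Len} and Huang and Pylyavskyy \cite{HP} derive rules from growth diagrams and insertions, under restrictions on descents. Part (1) shows that restrictions are needed for every choice of insertion. Its smallest instance is the Schubert problem for which Ruffo, Sivan, Soprunova and Sottile \cite{RSSS} observed that the reality of the solutions depends on the cyclic order of the conditions. The logic of our argument is that of Specker's three pairwise exclusive events \cite{Sp}. The closest precedent we know for part (2) is the observation of Fomin and Kirillov \cite{FK} that no polynomials in type $B$ share all the properties of Schubert polynomials. For Demazure modules, Hodges \cite{Ho} recently showed that the conjectured filtrations of tensor products can fail to exist. That result concerns one given family of modules, whereas ours concerns all candidates.

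Section \ref{prelim} contains the definitions and the basic properties of multiplicity spaces. In Section \ref{secsplit} we prove part (1) from an inequality involving five Schubert classes. In Section \ref{sectypes} we prove part (2) by studying the action of symmetric groups on multiplicity spaces.

\section{Preliminaries}\label{prelim}
Let $X=G/P$ be a complex flag variety. Let $\sigma_w$ $(w\in W^P)$ be its Schubert classes, so that $\sigma_u\sigma_v=\sum c_{uv}^w\sigma_w$ with $c_{uv}^w\geq0$. We write $\int$ for the degree map and $\sigma^\vee$ for the Schubert class dual to a Schubert class $\sigma$.

We use the following facts on Schubert polynomials \cite{Mac}. A monomial with weakly decreasing exponents is a Schubert polynomial. A divided difference $\partial_i$ takes a Schubert polynomial to a Schubert polynomial or to zero. In the cohomology of the variety of complete flags in $\CC^n$, the polynomial $\schub_w$ represents $\sigma_w$ if $w\in S_n$, and zero otherwise.

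\begin{dfn}
An \textit{associative rule} for $X$ consists of sets $C_{uv}^w$ of cardinality $c_{uv}^w$ and bijections
\[
\bigsqcup_x C_{tu}^x\times C_{xv}^w\;\longrightarrow\;\bigsqcup_y C_{uv}^y\times C_{ty}^w
\]
satisfying the pentagon identity. That is, the five induced bijections between the sets attached to the five bracketings of a fourfold product form a commutative diagram.
\end{dfn}

\begin{dfn}
A \textit{plactic model} of $X$ is a semigroup with pairwise disjoint, finite, nonempty subsets $B_w$ $(w\in W^P)$ such that:
\begin{itemize}
\item the complement of $\bigcup B_w$ is a two-sided ideal, possibly empty;
\item every element of $B_w$ has exactly $c_{uv}^w$ factorizations $ab$ with $a\in B_u$ and $b\in B_v$.
\end{itemize}
We call $\sigma_w$ the \textit{shape} of the elements of $B_w$.
\end{dfn}

\begin{dfn}
A \textit{categorification} of $X$ over a field $K$ is a $K$-linear abelian monoidal category, with tensor product bilinear and exact, together with objects $\Delta_i$ indexed by a totally ordered set $(I,\prec)$ containing $W^P$. We require:
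\begin{itemize}
\item[(C1)] $\End(\Delta_i)=K$, $\Hom(\Delta_i,\Delta_j)=0$ for $i\prec j$, and $\Ext^1(\Delta_i,\Delta_j)=0$ for $i\preceq j$.
\item[(C2)] Each $\Delta_i\otimes\Delta_j$ is \textit{$\Delta$-filtered}, i.e.\ has a finite filtration with subquotients among the $\Delta_k$. For $w\in W^P$, the multiplicity of $\Delta_w$ is $c_{ij}^w$ if $i,j\in W^P$, and zero otherwise.
\end{itemize}
The categorification is \textit{split} if $\Delta_u\otimes\Delta_v$ is a direct sum of objects $\Delta_k$ for all $u,v\in W^P$. It is \textit{braided} or \textit{symmetric} if the category is. A unit object is not required.
\end{dfn}

Condition (C1) holds for the standard objects of a highest weight category. The extra indices in $I$ allow for stable versions of the cohomology ring.

\begin{eg}\label{kp}
Let $K$ have characteristic zero. Take the finite-dimensional weight modules over the upper triangular $n\times n$ matrices. Let $I$ be the set of permutations with no descent after $n$, and $\Delta_w=\smod_w$. Order $I$ by comparing inverses lexicographically. Then (C1) follows from \cite[Proposition 5.4]{W1}, as recalled in \cite[Section 4]{W2}, and (C2) is the main theorem of \cite{W2}. So this is a symmetric categorification of $GL_n/B$.
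\end{eg}

\begin{eg}\label{linearize}
An associative rule gives a split categorification. Take finite-dimensional $W^P$-graded vector spaces with $(M\otimes N)_w=\bigoplus_{u,v}M_u\otimes N_v\otimes KC_{uv}^w$, and use the bijections as the associator.
\end{eg}

\begin{lem}\label{inherit}
If $G/P$ has a plactic model, or a split, braided or symmetric categorification, then so has $G/Q$ for every parabolic $Q\supset P$, and so has $L/(L\cap P)$ for every standard Levi subgroup $L$.
\end{lem}
\begin{proof}
The Schubert classes of $G/Q$ span a subring, so we discard the indices in $W^P\setminus W^Q$. The classes $\sigma_w$ with $w$ outside the Weyl group of $L$ span an ideal, and the quotient is $H^*(L/(L\cap P))$ with its Schubert basis. So in the second case the same semigroup or category serves.
\end{proof}

The next lemma is standard in the theory of highest weight categories.

\begin{lem}\label{mult}
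In a categorification, every $\Delta$-filtered object $M$ has a functorial filtration $(M^{\preceq i})_{i\in I}$ with subquotients $\mu_i(M)\otimes_K\Delta_i$, where $\mu_i(M)$ is a vector space. The functors $\mu_i$ are exact on short exact sequences of $\Delta$-filtered objects.

For $\Delta$-filtered $L,M,L'$ and $w\in W^P$, the space $\mu_w(L\otimes M\otimes L')$ has a filtration, natural in all three objects, with subquotients
\begin{equation}\label{gr}
\mu_x(M)\otimes\mu_w(L\otimes\Delta_x\otimes L')\qquad(x\in W^P).
\end{equation}
Either of $L,L'$ may be omitted.
\end{lem}
\begin{proof}
The vanishing of $\Ext^1$ lets us sort a filtration so that the indices increase, and shows that the part with a given index is a direct sum. There is no nonzero map from an object with indices $\preceq i$ to an object with indices $\succ i$. Hence the sorted filtration is unique and functorial.

Let $0\to M'\to M\to M''\to0$ be an exact sequence of $\Delta$-filtered objects. The preimage of $M''^{\preceq i}$ in $M/M'^{\preceq i}$ is an extension of $M''^{\preceq i}$ by $M'/M'^{\preceq i}$, so it splits. This gives a subobject of $M$ which is an extension of $M''^{\preceq i}$ by $M'^{\preceq i}$, and whose quotient has indices $\succ i$. It must be $M^{\preceq i}$. Thus $M\mapsto M^{\preceq i}$ is exact, and so is $\mu_i$.

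For the last assertion, apply $\mu_w(L\otimes-\otimes L')$ to the filtration of $M$. Indices outside $W^P$ contribute zero by (C2).
\end{proof}

In particular, $M\mapsto\sum_{w\in W^P}\dim\mu_w(M)\,\sigma_w$ takes tensor products to products. For an endomorphism $f$ of $M$, put $\ch(f)=\sum_{w\in W^P}\mathrm{tr}(\mu_w(f))\,\sigma_w$. Applying \eqref{gr} twice gives
\begin{equation}\label{trace}
\ch(f\otimes f')=\ch(f)\,\ch(f').
\end{equation}

\section{Associative rules and split filtrations}\label{secsplit}

\begin{thm}\label{split}
\begin{enumerate}
\item The Grassmannians and the varieties $\Fl(1,n-1;n)$ have a plactic model, an associative rule and a split categorification. Every other partial flag variety of type $A$ has none of these.
\item If $G$ is simple of rank at least three, then $G/B$ has none of these.
\end{enumerate}
\end{thm}

\begin{eg}
The simplest obstruction concerns the term $\schub_{4213}=x_1^3x_2$ of the product $x_1\cdot(x_1+x_2)\cdot x_1\cdot(x_1+x_2)$. In a plactic model there would be elements $a_1,\dots,a_4$ of these four shapes whose product has shape $x_1^3x_2$. Each $a_ia_{i+1}$ has shape $x_1^2$ or $x_1x_2$.

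After multiplication by $x_1$, or by $x_1+x_2$, these two shapes have no Schubert polynomial in common. Looking at $a_1a_2a_3$ and $a_2a_3a_4$, we see that $a_1a_2$, $a_2a_3$ and $a_3a_4$ all have the same shape. But neither $(x_1^2)^2$ nor $(x_1x_2)^2$ involves $x_1^3x_2$.
\end{eg}

The following lemma is the general form of this obstruction.

\begin{lem}\label{five}
Let $z_1,\dots,z_5$ be Schubert classes of $X$, indexed modulo $5$, whose degrees add up to $\dim X$. For $i=1,2,3,5$, write $z_iz_{i+1}=p_i+q_i$, where no Schubert class occurs in both $p_i$ and $q_i$. Put
\[
m=\int z_1z_2z_3z_4z_5,\qquad m_i=\int p_i\,z_{i+2}z_{i+3}z_{i+4}.
\]
Suppose that:
\begin{enumerate}
\item[(a)] $p_1z_3=z_1p_2$ is a multiple of one Schubert class, and $q_1z_3=z_1q_2$ is a multiple of another;
\item[(b)] $\int p_1p_3z_5=\int p_3p_5z_2=\int p_5p_2z_4=0$;
\item[(c)] $m_2+m_3+m_5>m$.
\end{enumerate}
Then $X$ has no plactic model and no split categorification, and hence no associative rule.
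\end{lem}

We first deduce the theorem from the lemma. Let $\langle a_1,\dots,a_k\rangle$ be the dimension of the space of $SL_2$-invariants in $S^{a_1}\CC^2\otimes\cdots\otimes S^{a_k}\CC^2$. It is computed by the Clebsch--Gordan rule.

\begin{proof}[Proof of Theorem \ref{split}]
\textit{Existence.} For $\Gr(k,n)$, the plactic monoid on $k$ letters is a plactic model \cite{LS}. Let $C_{\lambda\mu}^\nu$ be the set of components of type $\nu$ in the tensor product of the $\mathfrak{gl}_k$-crystals of highest weights $\lambda$ and $\mu$. For every bracketing of an iterated product, the associated set is identified with the set of components of the given type in the same crystal. This gives an associative rule.

The variety $\Fl(1,n-1;n)$ is a divisor of class $h+h'$ in $\mathbb{P}^{n-1}\times\mathbb{P}^{n-1}$, where $h,h'$ are the hyperplane classes. So every monomial in $h,h'$ has integral $0$ or $1$. Every Schubert class occurs in a power of the ample class $h+h'$, hence in such a monomial. By positivity, all coefficients in all iterated products of Schubert classes are at most $1$. The bijections of an associative rule are therefore unique, and the pentagon commutes.

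For a plactic model, let $B_x=\{(u,x,v):c_{ux}^v=1\}$ and adjoin a zero. Put $(u,x,v)(v,y,w)=(u,z,w)$, where $z$ is the unique index with $c_{xy}^zc_{uz}^w\neq0$, and let all other products be zero. Fourfold products have coefficients at most $1$, so this is associative. Threefold products do too, so $(u,z,w)$ has exactly $c_{xy}^z$ factorizations in $B_x\times B_y$. In both cases Example \ref{linearize} gives a split categorification.

\medskip
\textit{Nonexistence in type $A$.} Any other partial flag variety projects to some $\Fl(a,b;n)$ with $a<b$ and $(a,b)\neq(1,n-1)$. By duality we may assume $b\leq n-2$. Apply Lemma \ref{inherit} to this projection and to the Levi subgroup with simple roots $a,\dots,b+1$. This reduces us to $X=\Fl(1,r;r+2)$ with $r=b-a+1\geq2$.

Let $e_j$ and $\eta_j$ be the elementary and complete symmetric polynomials in $x_1,\dots,x_r$. For $0\leq j\leq r-1$ and $i+j\geq r$, put
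\[
f_{i,j}=x_1^i\,e_j(x_2,\dots,x_r).
\]
This is a Schubert polynomial. Indeed, $x_1^i(x_2\cdots x_{j+1})^{r-j}$ has weakly decreasing exponents. The Gysin map for the Grassmannian of $j$-planes in an $(r-1)$-space, which is a composite of $\partial_2,\dots,\partial_{r-1}$, takes it to $f_{i,j}$.

Take $(z_1,\dots,z_5)=(x_1,\ e_{r-1},\ x_1^{r-1},\ e_1,\ e_{r-1})$ and
\begin{align*}
p_1=p_5&=f_{1,r-1}=e_r, & q_1=q_5&=f_{2,r-2},\\
p_2&=f_{r-1,r-1}=x_1^{r-2}e_r, & q_2&=f_{r,r-2},\\
p_3&=f_{r-1,1}=x_1^{r-1}e_1-x_1^r, & q_3&=f_{r,0}.
\end{align*}
Then (a) holds, with the classes $f_{r,r-1}$ and $f_{r+1,r-2}$.

The projection $\pi:X\to\Gr(r,r+2)$ satisfies $\pi_*(x_1^{r-1+j})=\eta_j$. Hence $\pi_*p_2=\pi_*p_3=0$. Each integrand in (b) is $p_2$ or $p_3$ times a class pulled back along $\pi$, so (b) holds.

By the Pieri rule, a product $e_{a_1}\cdots e_{a_k}$ of degree $2r$ has integral $\langle a_1,\dots,a_k\rangle$ on $\Gr(r,r+2)$. Also $\pi_*(x_1p_3)=e_1^2-\eta_2=e_2$. Therefore
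\begin{gather*}
m_2=m_5=\langle1,r-1,r\rangle=1,\qquad m_3=\langle2,r-1,r-1\rangle=1,\\
m=\langle1,1,r-1,r-1\rangle=2,
\end{gather*}
and (c) holds. This proves (1).

\medskip
\textit{The other types.} By Lemma \ref{inherit}, it suffices for (2) to treat $A_3$, $B_3$ and $C_3$. The first is covered by (1).

In type $C_3$, let $X$ be the variety of isotropic flags $V_1\subset V_2\subset\CC^6$. It is a $\mathbb{P}^1$-bundle $\pi:X\to Y$ over a hyperplane section $Y$ of $\Gr(2,6)$. Let $x_1=c_1(V_1^*)$ and $x_2=c_1((V_2/V_1)^*)$, and let $\eta_j=c_j(\CC^6/V_2)$ be the complete symmetric polynomial in $x_1,x_2$. The classes $\eta_1,\eta_2,\eta_3$ are special Schubert classes of $Y$ \cite{BKT}. The classes $x_1,\dots,x_1^5$ are Schubert classes which are pulled back from $\mathbb{P}^5$ and not from $Y$. Hence the two terms of
\[
x_1\eta_j=x_1x_2\,\eta_{j-1}+x_1^{j+1}\qquad(j=1,2,3)
\]
have no Schubert class in common. Take $(z_1,\dots,z_5)=(x_1,\eta_1,x_1,\eta_2,\eta_3)$ and
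\[
p_1=p_2=x_1x_2,\qquad p_3=x_1x_2\eta_1,\qquad p_5=x_1x_2\eta_2.
\]
The Chevalley formula gives $x_1^2x_2=\sigma_{s_1s_2s_1}$ and $x_1^3=\sigma_{s_3s_2s_1}$, so (a) holds. The integrands in (b) are pulled back from $Y$, so (b) holds. Since $\pi_*x_1=1$, $\pi_*x_1^2=\eta_1$ and $Y$ has class $\eta_1$ in $\Gr(2,6)$, we get
\begin{gather*}
m_2=\langle1,2,3\rangle=1,\qquad m_3=\langle1,1,1,3\rangle=1,\qquad m_5=\langle1,1,2,2\rangle=2,\\
m=\langle1,1,1,2,3\rangle=3.
\end{gather*}
So (c) holds.

Finally, the rational cohomology rings in types $B_3$ and $C_3$ are isomorphic, with corresponding Schubert classes differing by powers of $2$ \cite{BH}. Conditions (a)--(c) are unaffected by such a rescaling, so type $B_3$ follows.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{five}]
Let $\sigma_w=z_5^\vee$. For a Schubert class $y$, the coefficient of $\sigma_w$ in $z_1y$ equals the coefficient of $y^\vee$ in $z_5z_1$.

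Suppose that $X$ has a plactic model. Fix $b\in B_w$, and let $\Omega$ be the set of factorizations $b=a_1a_2a_3a_4$ with $a_i$ of shape $z_i$. Every product of consecutive factors has a shape, since the elements without a shape form an ideal. For a fixed bracketing, the number of factorizations with prescribed intermediate shapes is the corresponding product of structure constants. In particular $|\Omega|=m$.

For $i=1,2,3$, let $\Omega_i\subset\Omega$ be the subset where the shape of $a_ia_{i+1}$ occurs in $p_i$. Let $\Omega_5$ be the subset where the dual of the shape of $a_2a_3a_4$ occurs in $p_5$. Then $|\Omega_i|=m_i$. The three integrals in (b) are the sizes of $\Omega_1\cap\Omega_3$, $\Omega_3\cap\Omega_5$ and $\Omega_5\cap\Omega_2$. By (a), $\Omega_1$ and $\Omega_2$ are defined by the same condition on the shape of $a_1a_2a_3$, so they are equal. Hence $\Omega_2,\Omega_3,\Omega_5$ are pairwise disjoint, contradicting (c).

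Now suppose that $X$ has a split categorification. Let $Z_i$ be the object $\Delta_v$ with $\sigma_v=z_i$, and let $U=\mu_w(Z_1\otimes Z_2\otimes Z_3\otimes Z_4)$. Then $\dim U=m$. For $i=1,2,3$, decompose $Z_i\otimes Z_{i+1}$ as a direct sum and project onto the summands occurring in $p_i$. This induces an idempotent $\eps_i$ on $U$ of rank $m_i$. The idempotents $\eps_1$ and $\eps_3$ commute, and their product has rank $\int p_1p_3z_5$. So
\[
\eps_1\eps_3=\eps_3\eps_1=0.
\]

Filter $U$ as in \eqref{gr} with $M=Z_1\otimes Z_2\otimes Z_3$. This filtration is preserved by $\eps_1$ and $\eps_2$. By (a) it has two steps, and both idempotents act as the identity on one subquotient and as zero on the other. Thus $\eps_1$ and $\eps_2$ have the same image or the same kernel. It follows that
\begin{equation}\label{onezero}
\eps_3\eps_2=0\quad\text{or}\quad\eps_2\eps_3=0.
\end{equation}

Next filter $U$ with $M=Z_2\otimes Z_3\otimes Z_4$. This filtration is preserved by $\eps_2$ and $\eps_3$. Write the associated graded space as $U_p\oplus U_q$, according to whether $\sigma_x^\vee$ occurs in $p_5$ or in $q_5$. Then $\dim U_p=m_5$. The ranks of $\eps_2$ and $\eps_3$ on $U_p$ are $\int p_5p_2z_4$ and $\int p_5z_2p_3$, which vanish by (b).

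So the images of $\eps_2$ and $\eps_3$ in the graded space lie in $U_q$, and $\dim U_q=m-m_5<m_2+m_3$. They therefore share a nonzero vector, which is fixed by both idempotents. This contradicts \eqref{onezero}.
\end{proof}

\begin{cor}
There is no associative product on reduced pipe dreams under which the sums of all pipe dreams of $w$ multiply like the Schubert polynomials $\schub_w$. The same holds for any other family of finite nonempty sets indexed by permutations.
\end{cor}
\begin{proof}
Such a product would be a plactic model of $GL_4/B$.
\end{proof}

In type $A$ the obstruction depends only on which constants vanish. Recall that nonvanishing of Littlewood--Richardson coefficients describes the invariant factors of a product of matrices over a discrete valuation ring (see \cite{Ful}). No semigroup plays this role for flag varieties.

\begin{cor}
Let $X$ be a partial flag variety of type $A$, other than a Grassmannian or $\Fl(1,n-1;n)$. There is no semigroup $J\sqcup\bigsqcup_{w\in W^P}B_w$, with $J$ an ideal and the $B_w$ nonempty but possibly infinite, such that $B_uB_v\setminus J=\bigcup_{c_{uv}^w>0}B_w$ for all $u,v$.
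\end{cor}
\begin{proof}
Reduce to $\Fl(1,r;r+2)$ as before, and define $\Omega$ and $\Omega_i$ as in the last proof. Then $\Omega$ is nonempty, $\Omega_1=\Omega_2$, and $\Omega_2,\Omega_3,\Omega_5$ are pairwise disjoint. Here $m=2$ and all $m_i=1$, so (b) also gives $\int q_1q_3z_5=\int q_3q_5z_2=\int q_5q_2z_4=0$. Thus any two of the three disjoint sets cover $\Omega$, which is impossible.
\end{proof}

\section{KP filtrations in other types}\label{sectypes}

\begin{thm}\label{types}
Let $G$ be simple of rank at least three. Then $G/B$ has a symmetric categorification in characteristic zero if and only if $G$ is of type $A$. In types $B$, $D$, $E$ and $F$ it has no braided categorification over any field.
\end{thm}

Here $D_3$ is counted as $A_3$. The proof uses two lemmas. The first says that the braiding cannot be too simple.

\begin{lem}\label{scalar}
Let $V=\Delta_v$ $(v\in W^P)$ in a braided categorification of $X$. Suppose that $\sigma_v^2$ is a multiple of a single class $\sigma_z$. Suppose also that $\sigma_v^3$ involves exactly two classes $\sigma_x,\sigma_y$, and that $\sigma_x\sigma_y\neq0$. Then the braiding does not act as a scalar on $\mu_z(V\otimes V)$.
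\end{lem}

The second is a statement about the symmetric group $S_4$. We write $[\lambda]$ for the irreducible representation with partition $\lambda$ in characteristic zero. Put $g=(13)(24)$, and let $D=(13)-(23)$ in the group algebra.

\begin{lem}\label{sfour}
Let $U=[3,1]\oplus[2,2]\oplus[2,1,1]$. Let $J$ be an operator on $U$ which commutes with $(34)$ and with $gJg$. Then there is no $S_3$-submodule or $S_3$-quotient of $U$, isomorphic to $[2,1]^{\oplus2}$, on which $J$ induces the operator $D$.
\end{lem}

Again we first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{types}]
In type $A$ we have Example \ref{kp}. Every other Dynkin diagram of rank at least three contains $D_4$, $B_3$ or $C_3$. By Lemma \ref{inherit}, it suffices to treat one flag variety of each of these types.

The six-dimensional quadric is a flag variety of type $D_4$. It is also one of type $B_3$, namely the variety of isotropic $3$-planes in $\CC^7$, with the same Schubert classes. If $h$ is the hyperplane class, then $h^2$ is a Schubert class, and $h^3$ is the sum of two Schubert classes whose product is the point class. The space $\mu_z(V\otimes V)$ is one-dimensional, so Lemma \ref{scalar} excludes a braided categorification. This covers types $B$, $D$, $E$ and $F$.

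In type $C_3$, let $X$ be the Lagrangian Grassmannian. We index its Schubert classes, and the functors $\mu$, by strict partitions. The Pieri rule \cite{HB} and Poincar\'e duality give
\begin{gather*}
\sigma_1^2=2\sigma_2,\quad \sigma_1\sigma_2=2\sigma_3+\sigma_{21},\quad \sigma_1\sigma_3=\sigma_{31},\quad\sigma_1\sigma_{21}=2\sigma_{31},\\
\sigma_3\sigma_{21}=\sigma_{321},\quad \sigma_3^2=\sigma_{21}^2=0.
\end{gather*}
Suppose that $X$ has a symmetric categorification in characteristic zero. Let $V=\Delta_1$, and put
\[
A=\mu_2(V^{\otimes2}),\qquad U=\mu_{31}(V^{\otimes4}).
\]
These are representations of $S_2$ and $S_4$, of dimensions $2$ and $8$.

\medskip
\textit{Step 1: the representation $U$.} Let $\psi_d$ be the value of $\ch$ on a $d$-cycle acting on $V^{\otimes d}$. By Lemma \ref{scalar}, the transposition is not a scalar on $A$, so $\psi_2=0$. By \eqref{trace}, the $S_3$-modules $\mu_3(V^{\otimes3})$ and $\mu_{21}(V^{\otimes3})$ are then sums of copies of $[2,1]$ and of $[3]\oplus[1,1,1]$. Their dimensions are $4$ and $2$, so
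\[
\psi_3=\alpha\sigma_3+\beta\sigma_{21},\qquad\alpha\in\{-2,1,4\},\quad\beta\in\{-1,2\}.
\]
On $U$, the elements $(12)$ and $(12)(34)$ have trace $0$, and $(123)$ has trace $t=\alpha+2\beta$. Hence $[2,2]$ has multiplicity $(2-t)/3$ in $U$, and the multiplicities of the trivial and sign representations add up to $2(1+t)/3$. So $-1\leq t\leq2$, and $(\alpha,\beta)$ is $(1,-1)$, $(4,-1)$ or $(-2,2)$.

In the last two cases $\psi_3^2=-8\sigma_{321}$. Then a permutation of cycle type $(3,3)$ has no nonzero fixed vector in the $16$-dimensional space $\mu_{321}(V^{\otimes6})$. Embed the rotation group of a tetrahedron in $S_6$ by its action on the edges. Its elements of order three have cycle type $(3,3)$, and they have fixed vectors in its three-dimensional irreducible representation. So that representation does not occur, and its Klein four-subgroup acts trivially. The alternating group on six letters is simple, so it acts trivially too. This is absurd, as it contains the permutations of type $(3,3)$.

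Thus $(\alpha,\beta)=(1,-1)$ and $t=-1$. Since $(12)$ has trace $0$ on $U$, we conclude that
\[
\mu_{21}(V^{\otimes3})\cong[2,1],\qquad U\cong[3,1]\oplus[2,2]\oplus[2,1,1].
\]

\medskip
\textit{Step 2: the operator $J$.} The morphisms
\[
V^{\otimes2}\longleftarrow(V^{\otimes2})^{\preceq2}\longrightarrow A\otimes_K\Delta_2
\]
induce isomorphisms on $\mu_w$ for all $w\in W^P$. By \eqref{gr}, they still do so after tensoring with $\Delta$-filtered objects. We may therefore replace two adjacent factors $V$ by $A\otimes_K\Delta_2$ in any multiplicity space. This replacement respects the filtrations \eqref{gr} coming from a block of factors which contains the two. In this way $\End(A)$ acts through any two adjacent factors.

The coefficient of $\sigma_{21}$ in $\sigma_2\sigma_1$ is $1$, so the first two factors identify $\mu_{21}(V^{\otimes3})$ with $A$. Let $J_0\in\End(A)$ be the element which acts on this space as $D$. Let $J$ be the action of $J_0$ on $U$ through the first two factors. By naturality of the symmetry, $gJg$ is the action of $J_0$ through the last two factors. Hence $J$ commutes with $(34)$ and with $gJg$.

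Finally, filter $U$ as in \eqref{gr}, taking for $M$ the first three factors. This filtration has two steps and is preserved by $S_3$ and by $J$. One subquotient is $\mu_{21}(V^{\otimes3})\otimes K^2\cong[2,1]^{\oplus2}$, because $\sigma_{21}\sigma_1=2\sigma_{31}$. The operator $J$ acts on it as $D$. This contradicts Lemma \ref{sfour}.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{scalar}]
Suppose that the braiding acts as a scalar. Let $x\prec y$, put $T=V^{\otimes3}$ and $N=T^{\preceq x}$, and choose $w$ with $c_{xy}^w\neq0$. If $M$ is a pair of adjacent factors $V$, the filtration \eqref{gr} of $\mu_w(T\otimes T)$ has a single nonzero subquotient. So each elementary braiding acts on $\mu_w(T\otimes T)$ as a nonzero scalar. The braiding of $T$ with $T$ is a composite of these, so it is a nonzero scalar as well.

By naturality, this braiding carries the subspace $\mu_w(N\otimes T)$ onto $\mu_w(T\otimes N)$. The two subspaces therefore coincide, and the map
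\[
\mu_w(N\otimes T)\longrightarrow\mu_w(T\otimes(T/N))
\]
is zero. But this map is a surjection onto $\mu_w(N\otimes(T/N))$ followed by an injection, and $\dim\mu_w(N\otimes(T/N))\geq c_{xy}^w>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sfour}]
The hypotheses are preserved if we pass to the dual of $U$ and the transpose of $J$. So it suffices to exclude a submodule $N\cong[2,1]^{\oplus2}$ on which $J=D$.

Realize $[3,1]$ in the permutation representation $K^4$, with basis
\[
a=(1,-1,0,0),\qquad b=(0,0,1,-1),\qquad d=(1,1,-1,-1).
\]
Let $a',b',d'$ be the corresponding basis of $[2,1,1]=[3,1]\otimes\mathrm{sgn}$. In $[2,2]$, choose $u\neq0$ with $(12)u=-u$, and put $v=Du\neq0$. The group acts as follows.
\[
\begin{array}{c|ccc|ccc|cc}
 & a&b&d&a'&b'&d'&u&v\\ \hline
\text{eigenvalue of }(12)&-&+&+&+&-&-&-&+\\
\text{eigenvalue of }(34)&+&-&+&-&+&-&-&+\\
\text{image under }g&b&a&-d&b'&a'&-d'&u&v
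\end{array}
\]
Moreover $Da=b-d$.

In the $[2,1]$-isotypic part of $U$, the $(-1)$-eigenspace of $(12)$ has basis $a$, $d'-b'$, $u$. The submodule $N$ meets this space in a plane. So $N$ contains a nonzero vector $\xi a+\zeta u$ with $\xi,\zeta\in K$. Then
\[
J(\xi a+\zeta u)=\xi b-\xi d+\zeta v.
\]
Since $J$ commutes with $(34)$, we can separate the eigenspaces of $(34)$:
\[
J(\xi a)=-\xi d+\zeta v,\qquad J(\zeta u)=\xi b.
\]
Hence $JgJ(\zeta u)=J(\xi a)=-\xi d+\zeta v$. The operator $JgJ$ commutes with $g$, because $J$ commutes with $gJg$. As $g$ fixes $u$, it must fix $-\xi d+\zeta v$, which forces $\xi=0$. Then $\zeta v=J(0)=0$, so $\zeta=0$ as well. This is a contradiction.
\end{proof}

\begin{cor}
Let $G$ be simple of rank at least three and not of type $A$. No Lie algebra or group has a family of modules in characteristic zero which satisfies {\rm(C1)} and {\rm(C2)} for $G/B$. The same holds for modules whose tensor products are to be filtered according to the products of the Billey--Haiman polynomials \cite{BH} of type $B$, $C$ or $D$.
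\end{cor}
\begin{proof}
Such module categories are symmetric. The Billey--Haiman polynomials have the Schubert structure constants, and those indexed outside a given finite Weyl group of the series span an ideal. So in each case we would obtain a symmetric categorification.
\end{proof}

\begin{rmk}
Theorem \ref{types} concerns the Schubert basis in its usual normalization. The queer Lie superalgebra realizes the Schur $Q$-functions up to powers of $2$ and parity shifts \cite{Ser}. We do not know whether the whole of $G/B$ can be categorified in that weaker sense. We also leave open the types $B_2$ and $G_2$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BH} S. Billey and M. Haiman, Schubert polynomials for the classical groups, \textit{J. Amer. Math. Soc.} 8 (1995).
\bibitem{BKPT} A. Buch, A. Kresch, K. Purbhoo and H. Tamvakis, The puzzle conjecture for the cohomology of two-step flag manifolds, \textit{J. Algebraic Combin.} 44 (2016).
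\bibitem{BKT} A. Buch, A. Kresch and H. Tamvakis, Quantum Pieri rules for isotropic Grassmannians, \textit{Invent. Math.} 178 (2009).
\bibitem{FK} S. Fomin and A. N. Kirillov, Combinatorial $B_n$-analogues of Schubert polynomials, \textit{Trans. Amer. Math. Soc.} 348 (1996).
\bibitem{Ful} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, \textit{Bull. Amer. Math. Soc.} 37 (2000).
\bibitem{HK} A. Henriques and J. Kamnitzer, The octahedron recurrence and $\mathfrak{gl}_n$ crystals, \textit{Adv. Math.} 206 (2006).
\bibitem{HB} H. Hiller and B. Boe, Pieri formula for $SO_{2n+1}/U_n$ and $Sp_n/U_n$, \textit{Adv. Math.} 62 (1986).
\bibitem{Ho} R. Hodges, Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations, arXiv:2609.28169.
\bibitem{HY} R. Hodges and H. Yin, A Schubert sandwich: $\#\mathrm{P}$-hardness and conditional completeness, arXiv:2612.11453.
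\bibitem{HP} D. Huang and P. Pylyavskyy, Bumpless pipe dream RSK, growth diagrams, and Schubert structure constants, arXiv:2206.14351.
\bibitem{Kas} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \textit{Duke Math. J.} 63 (1991).
\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, A positive proof of the Littlewood--Richardson rule using the octahedron recurrence, \textit{Electron. J. Combin.} 11 (2004).
\bibitem{KZJ} A. Knutson and P. Zinn-Justin, Schubert puzzles and integrability I: invariant trilinear forms, arXiv:1706.10019.
\bibitem{KP} W. Kra\'skiewicz and P. Pragacz, Schubert functors and Schubert polynomials, \textit{European J. Combin.} 25 (2004).
\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Le mono\"{\i}de plaxique, in \textit{Noncommutative Structures in Algebra and Geometric Combinatorics}, CNR, Rome, 1981.
\bibitem{Len} C. Lenart, Growth diagrams for the Schubert multiplication, \textit{J. Combin. Theory Ser. A} 117 (2010).
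\bibitem{Mac} I. G. Macdonald, \textit{Notes on Schubert Polynomials}, LaCIM, Montr\'eal, 1991.
\bibitem{RSSS} J. Ruffo, Y. Sivan, E. Soprunova and F. Sottile, Experimentation and conjectures in the real Schubert calculus for flag manifolds, \textit{Experiment. Math.} 15 (2006).
\bibitem{Ser} A. N. Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$, \textit{Math. USSR Sb.} 51 (1985).
\bibitem{Sp} E. Specker, Die Logik nicht gleichzeitig entscheidbarer Aussagen, \textit{Dialectica} 14 (1960).
\bibitem{W1} M. Watanabe, An approach toward Schubert positivities of polynomials using Kra\'skiewicz--Pragacz modules, arXiv:1406.6203.
\bibitem{W2} M. Watanabe, Tensor product of Kra\'skiewicz and Pragacz's modules, arXiv:1410.7981.
\bibitem{Yu} T. Yu, Two-row Schur times Schubert via parallel classes of positroid varieties, arXiv:2611.07351.
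\end{thebibliography}

\end{document}
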